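# Short proofs for the death and birth of the fittest

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foxall and Lanchier proved four theorems about the lattice game in which every player imitates her fittest neighbour. We give short, self-contained proofs of all four. One recursion replaces the appeal to Schonmann's bootstrap percolation theorem. One drift computation replaces the block construction for coexistence. One count of interfaces gives all the nearest-neighbour fixation results in dimension one. We also obtain a sharp winning condition and an explicit range for coexistence.

## 1. The model and the results

Each site of $\mathbb Z^d$ plays strategy 1 or 2, and we call it "a 1" or "a 2". Fix $M\ge1$ and put $Q_x=x+[-M,M]^d$. The *neighbours* of $x$ are the $N=(2M+1)^d-1$ other sites of $Q_x$. A site playing $i$ earns $a_{ij}$ from each neighbour playing $j$, and its payoff is the sum. (Using the average, as in [FL], gives the same dynamics.)

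At rate one, each site adopts the strategy of its best-paid neighbour. A fair coin decides if both strategies attain the maximum. Thus a site flips at rate $0$, $\frac12$ or $1$, depending only on the sites within distance $2M$.

Write $\xi_t$ for the configuration at time $t$. Except in Theorem 3, the initial strategies are independent and equal to 1 with probability $\rho\in(0,1)$. A strategy *wins* if, almost surely, every site eventually plays it forever.

**Theorem 1.** *Let $a=\max(a_{21},a_{22})$ and assume $a_{11}>a$.*

*(a) Almost surely, the sites that play 1 at all times have density at least $\rho^{N+1}$. In particular, strategy 2 cannot win.*

*(b) Strategy 1 wins if and only if*
$$(N-1)a_{11}+a_{12}\ \ge\ (N-1)a+a_{22}.\tag{1}$$

**Theorem 2.** *Let $d=1$, $a_{11}=a_{22}<a_{12}=a_{21}$ and $M\ge16$. There is $\delta>0$ such that*
$$\liminf_{t\to\infty}P(\xi_t(x)\ne\xi_t(y))\ge\delta\qquad\text{for all }x\ne y.$$

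For the last two theorems, put $\alpha=a_{11}+a_{12}$ and $\beta=a_{21}+a_{22}$, and consider the conditions
$$\alpha>\max(\beta,2a_{22})\quad\text{and}\quad 2a_{11}>\beta,\tag{2}$$
$$(2a_{11}>\beta\text{ and }2a_{22}>\alpha)\quad\text{or}\quad 2a_{11}>\beta>\alpha\quad\text{or}\quad 2a_{22}>\alpha>\beta.\tag{3}$$

**Theorem 3.** *Let $M=d=1$ and $m\ge1$, and assume (2). From any configuration equal to 1 on $[-m,m]$, the probability that this interval plays 1 forever is at least $(1-1/\varphi)^2$, where $\varphi=(1+\sqrt5)/2$.*

**Theorem 4.** *Let $M=d=1$. Strategy 1 wins under (2), and strategy 2 wins under (2) with the labels exchanged. Under (3), the process fixates almost surely to a translation invariant random configuration in which both strategies have positive density.*

### Previous work and what is new

These results correspond to Theorems 2.1–2.4 of Foxall and Lanchier [FL]. The model, numbering and comparisons here refer to the arXiv version of that paper. I know of no other proofs.

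**Theorem 1.** In [FL], strategy 1 is shown to win when $(N-1)a_{11}+\min(a_{11},a_{12})>Na$. This implies both $a_{11}>a$ and (1). The proof cites Schonmann's theorem [S]. The usual route to that theorem combines growth along faces, the Harris–FKG inequality and a percolation estimate for bad blocks; see [AL], [S] and [Ho, §2]. We prove what is needed from a single recursion, using only independence. The exact criterion (1) is also new.

**Theorem 2.** In [FL], this is proved for unspecified large $M$, using four space-time estimates, a large deviation bound and a comparison with oriented percolation. Our new observation is deterministic: neighbouring pairs of 1s cannot vanish locally in one step. The distance from the origin to the nearest pair therefore has bounded upward jumps, and it suffices to compute its drift. No percolation is needed.

**Theorems 3 and 4.** In [FL], fixation is proved by cutting the line into finite Markov chains and finding paths to absorption case by case. We use one lemma for all cases, including those where a strategy wins. Theorem 3 keeps the idea of [FL], but a product submartingale handles both ends of the interval at once.

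**Borrowed ideas.** From [FL] we take the stable cubes and the corner-filling rule, the advance of a leading 1 by $M$ sites, the golden-ratio function, the monotonicity of the interface density, and the stable words of Section 4. Growth slice by slice goes back to [vE] and [S]. Other doubling recursions appear in work on percolation times [BBS, Z]. Lemma 6 is in the spirit of the energy argument of [NNS].

**Tools.** We use the construction from independent Poisson clocks and coins [Ha], Dynkin's formula and the ergodic theorem. With independent initial strategies, the process is a translation equivariant function of i.i.d. data, so it is spatially ergodic.

**The word "fixation" in Theorem 1(a).** In [FL], part (a) is worded as "fixation to a configuration with a positive density of strategy 1". What is proved there is the statement above: a positive density of sites is fixed at 1. The stronger reading, that *every* site stops flipping, is false in general. The appendix gives a counterexample, which is not used in the proofs.

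## 2. Proof of Theorem 1

Call $x$ a *centre* if all of $Q_x$ plays 1. A centre sees only 1s, and its payoff $Na_{11}$ exceeds that of every 2. So no site of $Q_x$ can be the first to flip, and **a centre remains a centre forever**. Each site is initially a centre with probability $\rho^{N+1}$, so the ergodic theorem gives (a).

For (b), consider the following growth rule for subsets of $\mathbb Z^d$:
$$\text{add }x\text{ if, for every }i,\text{ at least one of }x\pm e_i\text{ is present.}\tag{R}$$

**Lemma 5** (Schonmann). *Declare sites to be seeds independently with probability $s>0$. Almost surely, the seeds generate all of $\mathbb Z^d$ under (R).*

*Proof.* Call a cube *spanned* if its own seeds fill it when (R) is applied inside it. For $L$ a power of two, let $q_d(L)$ be the probability that a $d$-dimensional cube of side $L$ is not spanned. It suffices to prove that
$$q_d(L)=O(L^{-r})\qquad\text{for every }r>0.$$
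We use induction on $d$, starting from $q_1(L)=(1-s)^L$. For $d\ge2$, write $q=q_d$ and $p=1-q$.

A cube of side $L$ has $dL$ *slices*, each obtained by fixing one coordinate. Call the cube *good* if it is spanned, or if all its slices are spanned under the $(d-1)$-dimensional rule. It is good with probability $h\ge1-dL\,q_{d-1}(L)$. A good cube that shares a face with a filled cube gets filled: either it is spanned, or it fills one slice at a time.

Cut a cube of side $2L$ into $n=2^d$ cubes of side $L$. The large cube is spanned if all the small ones are good and at least one is spanned. By independence, and since $h-p(L)\le h\,q(L)$,
$$p(2L)\ \ge\ h^n-(h-p(L))^n\ \ge\ h^n\bigl(1-q(L)^n\bigr)\ \ge\ (1-\varepsilon_L)\bigl(1-q(L)^2\bigr),\tag{4}$$
where $\varepsilon_L=ndL\,q_{d-1}(L)$. By induction, $\varepsilon_L$ decays faster than any power of $L$.

Fix $r>0$, put $\eta=2^{-r-1}$, and consider only large $L$. If $q(L)>\eta$, then (4) gives
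$$p(2L)\ge(1-\varepsilon_L)(1+\eta)\,p(L)\ge(1+\eta/2)\,p(L).$$
As $0<p\le1$, this cannot continue forever. Once $q(L)\le\eta$, (4) gives
$$q(2L)\le\eta\,q(L)+\varepsilon_L\le\eta,$$
so these inequalities hold at all later scales. Hence $(2L)^rq(2L)\le\frac12L^rq(L)+O(1)$, and $L^rq(L)$ is bounded. ∎

**Sufficiency of (1).** The initial centres contain a set of independent seeds. To see this, take i.i.d. Bernoulli$(\kappa)$ variables $U_{x,y}$ for $y\in Q_x$, where $1-(1-\kappa)^{N+1}=\rho$. Put $\xi_0(y)=1$ exactly when $U_{x,y}=1$ for some $x$; this gives the correct initial law. Call $x$ a seed if $U_{x,y}=1$ for all $y\in Q_x$. Seeds are independent, and every seed is a centre.

By Lemma 5, it remains to show that the set of eventual centres is almost surely closed under (R). Suppose that, for each $i$, one of $x\pm e_i$ has become a centre. Their cubes cover all of $Q_x$ except one corner $z$. While $z$ is a 2, the payoff of $x$ is the left side of (1), and every 2 neighbouring $z$ earns at most the right side. So $z$ flips at rate at least $\frac12$, and $x$ becomes a centre.

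**Necessity of (1).** This direction is not needed for the theorem of [FL]. If (1) fails, then $a_{12}<a_{11}$. So a 1 neighbouring a 2 earns at most the left side of (1), which is less than the right side.

If $a=a_{22}$, it follows that a cube $Q_x$ of 2s never changes. If $a=a_{21}$, put 2s at $0$ and $e_1$, and 1s on the rest of $[-4M,4M]^d$. Every other neighbour of these two sites lies in the cube of a centre, so it stays a 1. Each of the two 2s therefore earns the right side of (1) and keeps the other from flipping. Both patterns have positive probability. ∎

## 3. Proof of Theorem 2

The *crowding* of a site is the number of its neighbours that share its strategy. Here the payoff is the same strictly decreasing function of crowding for both strategies. So **each site copies a least crowded neighbour**.

Call a 1 *paired* if it has a neighbouring 1, and let
$$D=\min\{|x|: x\text{ is a paired }1\}.$$
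Initially $D<\infty$ almost surely.

### Step 1. Pairs cannot vanish

*If $x$ is a paired 1, then after any flip of positive rate there is a paired 1 in $I=[x-2M,x+2M]$.*

Suppose not, and let $y$ be a 1 neighbouring $x$ before the flip. The flipped site $u$ must be $x$ or $y$; call the other one $v$. After the flip, no 1 in $I$ is paired. So before the flip, $v$ had crowding 1, and any $M+1$ consecutive sites of $I$ held at most two 1s. Every 2 in $I$ therefore had crowding at least $M-2>1$. But the neighbours of $u$ lie in $I$ and include $v$, so $u$ could not have flipped. This proves the claim.

Fix a paired 1 closest to the origin and one neighbouring 1. Then $D$ can increase only if one of these two sites flips. Thus $D$ increases at rate at most 2, and by at most $2M$.

### Step 2. The drift of $D$

Suppose $D>M$. By reflection, we may assume that $x=-D$ is a paired 1. No 1 in $(x,x+2M]$ is paired, and in particular $(x,x+M]$ contains only 2s. Let $m\in[1,M]$ be the crowding of $x$, and put $k=M-m+1$.

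*An increase of $D$ has size at most $2k$.* For $m=1$ this is Step 1. For $m\ge2$, an increase requires $x$ itself to flip. The $m$ 1s in $[x-M,x)$ then remain paired, and the rightmost of them is within distance $k$ of $x$.

*For each $j\in[m,M]$, the site $z=x+j$ flips at rate at least $\frac12$.* If $z$ has a neighbouring 1 to the right of $x$, that 1 has crowding 0 and the claim follows. Otherwise $(x,z+M]$ consists of 2s. Let $w$ be a 2 neighbouring $z$.

- If $w<x$, then $w$ neighbours all of $(x,z]$, so its crowding is at least $j\ge m$.
- If $w>x$, then $w$ lies among $M+1$ consecutive 2s, so its crowding is at least $M\ge m$.

Thus no 2 neighbouring $z$ is less crowded than $x$, which proves the claim.

The flip of $z$ creates a paired 1 and lowers $D$ by at least $j$. So the drift of $D$ is at most
$$2\cdot2k-\frac12\sum_{j=m}^Mj\ =\ k\Bigl(4-\frac{M+m}{4}\Bigr)\ <\ 0.\tag{5}$$

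### Step 3. Both strategies stay near the origin

This is the standard Foster–Lyapunov argument. Let $G$ be the generator and $V=e^{\theta D}$. When $D>M$, Step 2 gives
$$\frac{GV}{V}\le2(e^{2k\theta}-1)+\frac12\sum_{j=m}^M(e^{-j\theta}-1).$$
The right side vanishes at $\theta=0$, and its derivative there is (5). There are finitely many values of $m$, so we can fix $\theta,\gamma>0$ for which it is always at most $-\gamma$. When $D\le M$, Step 1 gives $GV\le2e^{3M\theta}$. Hence $GV\le-\gamma V+K$ for a constant $K$, and
$$E[V(\xi_t)\mid\xi_0]\le e^{-\gamma t}V(\xi_0)+K/\gamma.$$
To justify the last line, apply Dynkin's formula to $e^{\gamma t}V$, stopped when $D$ first exceeds $n$. By Step 1, only finitely many sites are involved, and these stopping times tend to infinity. Then use Fatou's lemma.

Markov's inequality given $\xi_0$, followed by bounded convergence, yields
$$\limsup_{t\to\infty}P(D(\xi_t)>R)\le Ke^{-\theta R}/\gamma.$$
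The same holds for strategy 2. So there is an $R$ such that, for all large $t$, both strategies appear in $[-R,R]$ with probability at least $\frac12$.

### Step 4. Two given sites

Call a site *active* if its flip rate is positive. If both strategies appear in $[-R,R]$, some site $w$ of this interval has a neighbour $z$ of the opposite strategy. Either $z$ is active, or it has a neighbour $w'$ strictly less crowded than $w$. In the second case $w'$ also has an opposite neighbour, and we repeat from $w'$.

Crowding can decrease at most $2M-1$ times, so we find an active site in $[-R',R']$, where $R'=R+4M^2$. By translation invariance, for all large $t$ each site is active with probability at least $1/(4R'+2)$.

Let $x\ne y$, suppose that $x$ is active at time $t$, and watch the clocks of $[x-2M,x+2M]\cup\{y\}$ during $[t,t+1]$. If $\xi_t(x)\ne\xi_t(y)$, require that none rings. Otherwise, require that there is exactly one ring, at $x$, and that it flips $x$. In both cases the conditional probability is at least $\frac12e^{-(4M+2)}$. Therefore, for all large $t$,
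$$P(\xi_{t+1}(x)\ne\xi_{t+1}(y))\ge\frac{e^{-(4M+2)}}{8R'+4}.\qquad∎$$

## 4. Proofs of Theorems 3 and 4

Now $M=d=1$. A *run* is a maximal interval of equal strategies, and a *singleton* is a run of length one. Singletons flip at rate 1, and interior sites of runs do not flip. An end of a run of length at least two earns $\alpha$ if it is a 1 and $\beta$ if it is a 2. An interior site playing $i$ earns $2a_{ii}$. Consequently:

> **(O)** If $2a_{11}>\beta$, an end of a run of at least three 1s can flip only when the adjacent 2 is a singleton.

**Proof of Theorem 3.** Stop the process at the first time $\tau$ at which a site of $[-m,m]$ flips. Write the run containing $0$ as $[-m+1-\ell,\ m-1+r]$, allowing infinite values. Before $\tau$ we have $\ell,r\ge1$, and at $\tau$ one of them is $0$.

If $r$ is finite, the 2 just to the right of the run flips at rate 1, by (2). If this 2 is not a singleton, $r$ cannot decrease, by (O). If it is a singleton, its flip increases $r$ by at least 2, while $r$ decreases by 1 at rate at most 1. Since
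$$(\varphi^{-2}-1)+(\varphi-1)=0,$$
the drift of $1-\varphi^{-r}$ is nonnegative in every case.

The same holds for $\ell$, and no flip changes both $\ell$ and $r$. So $H=(1-\varphi^{-\ell})(1-\varphi^{-r})$ is a submartingale with values in $[0,1]$ that vanishes at $\tau$. Thus, for all $t$,
$$P(\tau>t)\ge EH_{t\wedge\tau}\ge H_0\ge(1-1/\varphi)^2.\qquad∎$$

**Lemma 6.** *If $2a_{11}>\beta$, then almost surely every site flips only finitely often.*

*Proof.* The flip of a singleton destroys two interfaces, and any other flip just moves one. By translation invariance,
$$\frac{d}{dt}P(\xi_t(0)\ne\xi_t(1))=-2\,P(0\text{ is a singleton at time }t).$$
So the expected total time that a site spends as a singleton is at most $\frac12$. Each spell as a singleton ends at rate at most 3, so the expected number of spells is at most $\frac32$.

Hence, after some finite time, none of $x-1,x,x+1$ is ever a singleton. From then on $x$ cannot flip from 1 to 2. Indeed, it is not a singleton, a flip in a run of length two would create a singleton, and (O) excludes longer runs. ∎

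**Proof of Theorem 4.** Whenever Lemma 6 applies, the limit $\xi_\infty$ exists, and its law is translation invariant and ergodic. All flip rates in $\xi_\infty$ vanish almost surely, since otherwise some site would flip infinitely often.

Assume (2). Then $\xi_\infty$ has no singletons. It has no interfaces either, because the 2 at an interface would compare $\alpha$ with $\beta$ or $2a_{22}$ and flip. So $\xi_\infty$ is constant. By Theorem 3 it equals 1 with positive probability, and by ergodicity it does so almost surely. The claim for strategy 2 follows by symmetry.

Assume (3). This condition is symmetric in the strategies, so we may suppose $\beta\ge\alpha$. Then $2a_{11}>\beta\ge\alpha$, and Lemma 6 gives fixation. Also $a_{11}>a_{12}$, so a 1 adjacent to a 2 earns at most $\alpha$. By ergodicity, it suffices to find a finite initial word that preserves both strategies forever. By (3), one of two cases holds.

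- **$2a_{22}>\alpha$.** Three consecutive 2s never change. By (O), the word $222\,111\,222$ never changes.
- **$\beta>\alpha$.** A run of exactly two 2s cannot shrink, so no site ever becomes a singleton 2. By (O), the 1s in the initial word $22\,111\,22$ never change. Hence the middle eight sites of $22\,111\,22\,111\,22$ never change. ∎

## Appendix. In Theorem 1(a), not every site need fixate

**Proposition.** *For $M=1$ and some $d$, there are payoffs with $a_{11}>\max(a_{21},a_{22})$ for which, almost surely, some sites flip infinitely often.*

*Proof.* Take $a_{11}=0$, $a_{12}=-3$, $a_{21}=-\frac1{2N}$ and $a_{22}=-1-\frac1{2N}$. Call minus the payoff the *cost*. A site with $j$ neighbouring 2s costs $3j$ if it is a 1, and $j+\frac12$ if it is a 2.

Here "cube" means a set $Q_x$. Call a finite set $S$ *closed* if every site outside it lies in a cube disjoint from $S$. Consider two operations, each of which identifies $\mathbb Z^d$ with $\mathbb Z^d\times\{0\}\subset\mathbb Z^{d+1}$:

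- (A) add $(p,1)$ to $S$, for some $p\in\mathbb Z^d$;
- (B) add $(p,1)$ and $(p,-1)$ to $S$, for some $p\in S$.

Both preserve closedness. For a site at height $0$, multiply its old cube by $[-2,0]$. For any other site, use a cube pointing away from height $0$ and from $p$.

Start with the closed set in $\mathbb Z^3$ consisting of $y=0$, $z_i=e_i$ and $u_i=2e_i$ for $i=1,2,3$. Apply (B) nine times at $y$. At each $u_i$, apply (B) seven times and (A) twenty times. Call the added points *guards*.

Each guard is the only point of $S$ in some cube. Applying (A) at the middle of that cube attaches a new point adjacent to that guard alone. The new point is also alone in some cube, and older points keep this property. In this way, attach ten paths of two new points to every guard. This completes $S$ and fixes $d$.

With positive probability, $S$ initially plays 2 and all other sites within distance 4 of $S$ play 1. By closedness, those other sites within distance 2 of $S$ play 1 forever. Guards and path points play 2 forever: each neighbours a path point of cost at most $2.5$, while a 1 neighbouring a 2 costs at least 3. We have the following facts.

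- The neighbours of $y$ in $S$ are its 18 guards and the three $z_i$.
- A guard of $y$ costs $26.5$ plus the number of 2s among $y,z_1,z_2,z_3$.
- Apart from $y$ and its guards, every 2 neighbouring $y$ or some $z_i$ costs more than 30.
- A cube containing $y$ contains at least nine guards. A cube containing $z_i$ contains $y$ or $u_i$, and hence at least seven guards.
- The cube $[-2,0]^d$ meets $S$ in $y$ and nine guards. If its $i$th side is changed to $[1,3]$, it meets $S$ in $z_i$, $u_i$ and seven guards. The middle sites of these cubes are 1s.

These facts give the following table, whose rows cover all states.

| State | Site | Least cost of a neighbouring 1 | Least cost of a neighbouring 2 |
|---|---|---|---|
| $y$ and all $z_i$ play 1 | $y$ | $27$ | $26.5$ |
| $y$ plays 2, some $z_i$ plays 1 | $z_i$ | $\ge21$ | $\le20.5$ |
| $y$ and all $z_i$ play 2 | $y$ | $30$ | $30.5$ |
| $y$ plays 1, some $z_i$ plays 2 | $z_i$ | $\le27$ | $\ge27.5$ |

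In each row the indicated site flips at rate 1. So one of $y,z_1,z_2,z_3$ flips infinitely often. Almost surely, some translate of the initial pattern occurs. ∎

## References

[AL] M. Aizenman and J. L. Lebowitz, Metastability effects in bootstrap percolation, *J. Phys. A* 21 (1988), 3801–3813.

[BBS] P. Balister, B. Bollobás and P. Smith, The time of bootstrap percolation in two dimensions, *Probab. Theory Related Fields* 166 (2016).

[FL] E. Foxall and N. Lanchier, Evolutionary games on the lattice: death and birth of the fittest, arXiv:1605.04037 (2016). Journal version: *ALEA* 14 (2017), 271–298.

[Ha] T. E. Harris, Nearest neighbor Markov interaction processes on multidimensional lattices, *Adv. Math.* 9 (1972), 66–89.

[Ho] A. E. Holroyd, The metastability threshold for modified bootstrap percolation in $d$ dimensions, arXiv:math/0603645 (2006).

[NNS] S. Nanda, C. M. Newman and D. L. Stein, Dynamics of Ising spin systems at zero temperature, in *On Dobrushin's Way*, Amer. Math. Soc., 2000.

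[S] R. H. Schonmann, On the behavior of some cellular automata related to bootstrap percolation, *Ann. Probab.* 20 (1992), 174–193.

[vE] A. C. D. van Enter, Proof of Straley's argument for bootstrap percolation, *J. Stat. Phys.* 48 (1987), 943–945.

[Z] F. Zhu, The time of bootstrap percolation in high dimensions, arXiv:2505.11410 (2025).
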